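\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}

\title{Wormald's conjecture for infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wormald conjectured that every finite cubic graph with an even number of edges decomposes into two isomorphic linear forests.

We prove that every infinite connected graph of maximum degree at most three has such a decomposition, with paths of bounded length.
More strongly, the two forests can be prescribed in advance, provided that their components are finite and that every short path occurs infinitely often in both.
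As an application, we show that connectedness can be weakened to the existence of an infinite component, but cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Akiyama, Exoo and Harary~\cite{AEH} says that the edges of every finite cubic graph can be partitioned into two \emph{linear forests}, that is, forests of maximum degree at most~$2$.
Much of the subsequent work asks how far the shape of these two forests can be controlled.

One line of research bounds the lengths of their paths.
After earlier bounds by Jackson and Wormald~\cite{JW} and by Aldred and Wormald~\cite{AW}, Thomassen obtained the optimal one:

\begin{theorem}[\cite{Thomassen}]\label{thm:thomassen}
Every finite cubic graph decomposes into two linear forests whose components have length at most~$5$.
\end{theorem}

A second line goes back to Wormald~\cite{Wormald}, who conjectured in 1987 that the two forests can be chosen isomorphic whenever the number of edges is even.
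Kronenberg, Letzter, Pokrovskiy and Yepremyan~\cite{KLPY} confirmed this for all sufficiently large finite connected cubic graphs.

Aurichi, Monteiro and Rodrigues~\cite{AMR} recently began the study of linear arboricity in infinite graphs.
They extended Theorem~\ref{thm:thomassen} to infinite cubic graphs by a compactness argument, and they brought up the problem of decomposing cubic graphs into isomorphic linear forests.
Compactness does not help with this problem, since a limit of pairs of isomorphic forests need not be a pair of isomorphic forests.
In fact, some infinite cubic graphs have no such decomposition: the disjoint union of one copy of $K_{3,3}$ and infinitely many copies of $K_4$ is an example (Proposition~\ref{prop:disconnected}).

We show that the infinite version of Wormald's conjecture does hold for connected graphs.
The graph need not be regular, and the forests can be chosen before the graph is known:

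\begin{theorem}\label{thm:main}
Let $F_1$ and $F_2$ be countable linear forests without infinite components, each of which has infinitely many components of length $\ell$ for every $\ell\in\{1,\dots,71\}$.
Then every infinite connected graph of maximum degree at most~$3$ decomposes into a copy of $F_1$ and a copy of $F_2$.
\end{theorem}
\noindent
In particular, every infinite connected cubic graph decomposes into two isomorphic linear forests whose components have length at most~$71$.
Hypotheses of this kind cannot be avoided: a forest $F$ such that every infinite connected cubic graph decomposes into two copies of $F$ has no infinite component and has infinitely many components of length at most~$4$ (Proposition~\ref{prop:necessary}).

The difficulty is that a single component of a length that occurs nowhere else already destroys the isomorphism.
We therefore have to be able to produce every length, in both forests, in an arbitrary graph.
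We first find a decomposition in which both forests contain arbitrarily long paths, then cut the required components out of these paths, and finally shorten everything else.
Three ingredients have precedents in finite graphs.
Recolouring along geodesics to control path lengths is used in~\cite{KLPY}.
Breaking a monochromatic cycle by recolouring one of its edges is a standard way to prove the theorem of Akiyama, Exoo and Harary (see~\cite{AC}).
Independent transversals were introduced to linear arboricity by Alon~\cite{Alon}.

As an application of Theorem~\ref{thm:main}, we obtain two isomorphic linear forests in every graph of maximum degree at most~$3$ that has an infinite component, whatever its cardinality.

We have not tried to optimise the constant~$71$, and Theorem~\ref{thm:thomassen} suggests the following question:

\begin{problem}
Does every infinite connected cubic graph decompose into two isomorphic linear forests whose components have length at most~$5$?
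\end{problem}

The paper is organised as follows.
Section~\ref{sec:notation} fixes the notation.
In Section~\ref{sec:long} we construct colourings with long monochromatic paths, and in Section~\ref{sec:prescribe} we use them to create components of given lengths.
Section~\ref{sec:shorten} deals with the remaining components.
We deduce Theorem~\ref{thm:main} in Section~\ref{sec:main} and turn to disconnected graphs in Section~\ref{sec:application}.

\section{Basic notation}\label{sec:notation}

Terminology not defined here follows~\cite{Diestel}.
All graphs are simple, and $\N:=\{1,2,\dots\}$.
A graph is \emph{subcubic} if its maximum degree is at most~$3$.
Note that connected subcubic graphs are countable.

A \emph{linear forest} is a graph each of whose components is a path of length at least~$1$, a ray or a double ray.
The \emph{endvertices} of such a component are its vertices of degree~$1$.
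A graph $G$ \emph{decomposes} into $F_1$ and $F_2$ if $E(G)$ can be partitioned into two sets which, together with their incident vertices, form copies of $F_1$ and $F_2$.

A \emph{colouring} of a subcubic graph assigns one of the colours red and blue to every edge.
The \emph{red degree} of a vertex is the number of red edges incident with it.
The \emph{red components} are the components of the graph formed by the red edges and their incident vertices.
Every notion and statement that we formulate for one colour is also used for the other.
We call a colouring
\begin{itemize}
\item \emph{balanced} if no vertex is incident with three edges of the same colour,
\item \emph{linear} if it is balanced and has no monochromatic cycle, and
\item \emph{rich} if it has arbitrarily long red paths and arbitrarily long blue paths.
\end{itemize}
Thus the linear colourings are the decompositions into two linear forests.
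To \emph{switch} an edge is to change its colour.

Consider a balanced colouring.
Two vertices are \emph{blue mates} if they are the two endvertices of a blue component that is a finite path.
Every vertex has at most one blue mate.
A red edge is \emph{inner} if both its endvertices have red degree~$2$, and it is \emph{closed} if its endvertices are blue mates.
We will often use that a vertex of red degree~$2$ has blue degree at most~$1$.

\begin{proposition}\label{prop:switch}
The following hold for every balanced colouring of a subcubic graph.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{itm:switch} Switching an inner edge yields a balanced colouring. This creates a new monochromatic cycle only if the edge is closed.
\item\label{itm:closed} Of any two adjacent edges of the same colour, at most one is closed.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $xy$ be an inner red edge.
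Then $x$ and $y$ have blue degree at most~$1$, so the colouring stays balanced when $xy$ is switched.
A new monochromatic cycle consists of $xy$ and a blue $x$--$y$~path.
By the degree bound this path is a blue component, so $xy$ is closed.
Assertion~\ref{itm:closed} holds since the common endvertex of two red edges has at most one blue mate.
\end{proof}

\section{Colourings with long paths}\label{sec:long}

The aim of this section is the following lemma.

\begin{lemma}\label{lem:rich}
Every infinite connected subcubic graph has a rich linear colouring.
\end{lemma}
\noindent
We will colour a geodesic ray by hand and extend this colouring to the rest of the graph.
The next proposition shows that there is only one kind of obstruction to such an extension.

\begin{proposition}\label{prop:extend}
Let $G$ be a subcubic graph and let $U\subseteq V(G)$ be such that $G[U]$ is connected.
Suppose that some of the edges leaving $U$ have been coloured, but no edge of $G[U]$.
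Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{itm:extends} The remaining edges with an endvertex in $U$ can be coloured so that no vertex of $U$ is incident with three edges of the same colour.
\item\label{itm:tree} $G[U]$ is a finite tree, all its vertices have degree~$3$ in $G$, and all edges leaving $U$ have been coloured.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a vertex \emph{satisfied} if it has degree at most~$2$ or is incident with edges of both colours.
We begin with an observation.
Let $T\subseteq G[U]$ be a finite rooted tree, and suppose that all edges outside $T$ that are incident with a non-root vertex of $T$ have been coloured.
Then $E(T)$ can be coloured so that all non-root vertices of $T$ are satisfied.
Indeed, treat these vertices in order of decreasing distance from the root.
When it is the turn of $x$, the edge from $x$ towards the root is the only uncoloured edge at $x$, and we choose its colour so as to satisfy~$x$.

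Now assume that~\ref{itm:tree} fails.
Suppose first that $U$ is infinite.
By compactness, it suffices to satisfy the vertices of an arbitrary finite set $U'\subseteq U$.
Choose a finite tree $T\subseteq G[U]$ that contains $U'$ and is rooted in a vertex outside $U'$.
Colour the uncoloured edges outside $T$ arbitrarily and apply the observation.

So let $U$ be finite.
If some $r\in U$ has degree at most~$2$ in $G$, we argue in the same way with a spanning tree of $G[U]$ rooted in~$r$.
If some $r\in U$ is incident with an uncoloured edge $e$ leaving $U$, we do so again, but we colour $e$ last and use it to satisfy~$r$.

In the remaining case $G[U]$ contains a cycle $C$.
Choose a spanning forest of $G[U]$ in which every component contains exactly one vertex of $C$, and regard these vertices as roots.
Colour the uncoloured edges that lie neither in this forest nor on $C$ arbitrarily, and apply the observation to every component.
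Finally, orient $C$ cyclically.
For every vertex $x$ of $C$, give the edge of $C$ that starts in $x$ the colour that is not used on the edge at $x$ outside $C$.
Then all vertices of $U$ are satisfied.
\end{proof}

\begin{lemma}\label{lem:balanced}
Every infinite connected subcubic graph $G$ has a rich balanced colouring.
\end{lemma}

\begin{proof}
By K\H{o}nig's infinity lemma, applied to a breadth-first search tree, $G$ contains a ray $Q=v_0v_1v_2\dots$ such that $d_G(v_i,v_j)=|i-j|$ for all $i$ and $j$.
In particular, $Q$ is induced.
Divide $Q$ into consecutive paths $Q_1,Q_2,\dots$, where $Q_n$ has length~$n$.
Colour $Q_n$ red if $n$ is odd and blue if $n$ is even.
A \emph{junction} is a vertex that lies on two of these paths.

For every vertex $v_i$ of degree~$3$ that is not a junction, pick one edge at $v_i$ that is not on $Q$ and call it a \emph{spoke}.
Give it the colour that is not used on the path $Q_n$ containing $v_i$.
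Every spoke has exactly one endvertex on $Q$, and every vertex of $Q$ is incident with at most one spoke.
Moreover, every vertex of $Q$ of degree~$3$ is now incident with both colours.

Let $U$ be the vertex set of a component of $G-Q$.
If alternative~\ref{itm:extends} of Proposition~\ref{prop:extend} holds for $U$, we extend the colouring accordingly.
Otherwise $G[U]$ is a finite tree that is left by exactly $|U|+2$ edges, all of which are spokes.
They end in $|U|+2$ distinct vertices of $Q$.
Let $v_i$ be the first and $v_j$ the last of these, and let $u,u'\in U$ be the other endvertices of their spokes.
Then
\[
|U|+1\;\le\; j-i\;=\;d_G(v_i,v_j)\;\le\; d_{G[U]}(u,u')+2\;\le\; |U|+1 .
\]
Hence $G[U]$ is a path, and each of $v_i,v_{i+1},\dots,v_j$ sends a spoke to $U$.
None of these vertices is a junction, so they all lie on the same path $Q_n$.
By symmetry we may assume that $Q_n$ is red, so that all edges leaving $U$ are blue.

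If $|U|\ge 2$, we colour the path $G[U]$ red.
Every vertex of $U$ has degree~$3$ and is therefore incident with a spoke, so it is incident with both colours.

If $U=\{w\}$, then the neighbours of $w$ are $v_i$, $v_{i+1}$ and $v_{i+2}$.
We switch the three edges of the triangle $v_{i+1}wv_{i+2}$.
Then $v_iv_{i+1}wv_{i+2}v_{i+3}$ is a red path, while $v_iw$ and $v_{i+1}v_{i+2}$ are blue.
So $w$, $v_i$, $v_{i+1}$ and $v_{i+2}$ are incident with both colours.
Distinct vertices $w$ of this kind have disjoint neighbourhoods, so these switches do not interfere with each other.

The resulting colouring of $G$ is balanced.
The switches replace some edges of $Q_n$ by paths of length~$2$ of the same colour.
Hence there is a path of length at least $n$ in the colour of $Q_n$ for every $n\in\N$, and the colouring is rich.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rich}]
Start with the colouring from Lemma~\ref{lem:balanced}.
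Its red cycles are pairwise disjoint, and we enumerate them as $C_1,C_2,\dots$.
In the $n$th step we switch an edge of $C_n$ that is not closed in the current colouring.
Such an edge exists by Proposition~\ref{prop:switch}\,\ref{itm:closed}, and it is inner.
By Proposition~\ref{prop:switch}\,\ref{itm:switch}, every step keeps the colouring balanced and creates no monochromatic cycle.

No edge is switched twice, so the colourings converge.
Their limit is balanced and has no red cycle.
It has no new blue cycle either, since such a cycle would be present after finitely many steps.
Every blue path has stayed blue and every red path has lost at most one edge, so the limit is rich.
Repeating the argument with the colours exchanged removes the blue cycles without creating red ones.
\end{proof}

\section{Prescribing components}\label{sec:prescribe}

In this section we show:

\begin{lemma}\label{lem:prescribe}
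Let $G$ be an infinite connected subcubic graph, and let $F_1$ and $F_2$ be countable linear forests without infinite components.
Then $G$ has a linear colouring with a set $\mathcal K$ of monochromatic components such that
\begin{itemize}
\item the red elements of $\mathcal K$ form a copy of $F_1$,
\item the blue elements of $\mathcal K$ form a copy of $F_2$, and
\item any two elements of $\mathcal K$ have distance at least $19$ in $G$.
\end{itemize}
\end{lemma}
\noindent
To obtain a component of an exact length, we have to cut a monochromatic path at an edge of our choice, even if this edge is closed.

\begin{proposition}\label{prop:cut}
Let $xy$ be an inner red edge in a linear colouring of a subcubic graph, and let $C$ be its red component.
Suppose that $y$ is not adjacent to an endvertex of $C$.
Then we obtain a linear colouring by switching $xy$ and at most one further edge.
If there is such a further edge, then it is a blue edge $yz$ with $z\notin V(C)$.
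\end{proposition}

\begin{proof}
If $xy$ is not closed, this follows from Proposition~\ref{prop:switch}\,\ref{itm:switch}.
Otherwise there is a blue component $P$ with endvertices $x$ and $y$.
It has length at least~$2$, since the graph is simple.
Let $z$ be the neighbour of $y$ on $P$.
Then $z$ has blue degree~$2$ and hence red degree at most~$1$.
As $z$ is not an endvertex of $C$, it does not lie on $C$.

Switch both $xy$ and $yz$.
This does not change the red or blue degree of $y$.
It raises the blue degree of $x$ from $1$ to $2$ and the red degree of $z$ to at most~$2$, so the colouring stays balanced.
The blue component $P$ is replaced by the path $P-yz+xy$.
The new red edge $yz$ lies on no red cycle, because $z\notin V(C)$.
\end{proof}

\begin{lemma}\label{lem:one}
Consider a rich linear colouring of a subcubic graph $G$, a finite set $S\subseteq V(G)$ and some $\ell\in\N$.
By switching at most four edges, none of them incident with $S$, we can obtain a rich linear colouring with a red component that is a path of length $\ell$ and avoids~$S$.
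\end{lemma}

\begin{proof}
Let $R$ be a red path, let $C$ be its red component, and let $S'$ consist of $S$ and the endvertices of $C$.
At most $4(|S|+2)$ vertices have distance at most~$1$ from $S'$, and this bound does not depend on $R$.
As the colouring is rich, we can choose $R$ so long that it has a subpath $u_0u_1\dots u_{2\ell+3}$ avoiding all these vertices.
Every $u_i$ has red degree~$2$.

If $u_{\ell+2}$ is adjacent to $u_1$, then its neighbours are $u_1$, $u_{\ell+1}$ and $u_{\ell+3}$, so it is not adjacent to $u_{2\ell+3}$.
Thus there is $i\in\{1,\ell+2\}$ such that $u_i$ is not adjacent to $u_{i+\ell+1}$.
Set
\[
y:=u_{i-1},\qquad x:=u_i,\qquad x':=u_{i+\ell},\qquad y':=u_{i+\ell+1}.
\]

First, apply Proposition~\ref{prop:cut} to $xy$.
Afterwards the red component $C'$ containing $x$ is the component of $C-xy$ containing $x$, since no edge at this subgraph has become red.
Every endvertex of $C'$ is equal to $x$ or is an endvertex of $C$, so $y'$ is adjacent to none of them.
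Moreover, $x'y'$ is an inner edge of $C'$, as $x'\ne x$.

Second, apply Proposition~\ref{prop:cut} to $x'y'$ and $C'$.
This switches $x'y'$ and possibly a blue edge $y'z'$ with $z'\notin V(C')$.
Hence $u_i\dots u_{i+\ell}$ is now a red component of length $\ell$.

Every switched edge is incident with $y$ or $y'$, and these vertices have distance at least~$2$ from $S$.
Finally, switching finitely many edges preserves richness.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prescribe}]
Enumerate the components of $F_1$ and $F_2$ in a single sequence, and start with the colouring from Lemma~\ref{lem:rich}.
In the $n$th step we use Lemma~\ref{lem:one} to create a monochromatic component $K_n$ that is isomorphic to the $n$th term of the sequence.
We make $K_n$ red if this term belongs to $F_1$, and blue otherwise.
As the set $S$ we take the endvertices of all edges switched so far, together with all vertices at distance at most $18$ from $K_1\cup\dots\cup K_{n-1}$.

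Every edge is switched in at most one step, so the colourings converge.
Their limit is linear, since a violation would involve only finitely many edges.
No edge incident with $K_n$ is switched after the $n$th step, so $K_n$ is a monochromatic component of the limit.
Thus the set $\mathcal K$ of all the $K_n$ has the required properties.
\end{proof}

\section{Shortening the other components}\label{sec:shorten}

It remains to take care of the components outside $\mathcal K$, which may be long or even infinite.

\begin{lemma}\label{lem:shorten}
Consider a linear colouring of a subcubic graph $G$ and a set $\mathcal K$ of finite monochromatic components that pairwise have distance at least~$19$.
Then $G$ has a linear colouring in which every element of $\mathcal K$ is a monochromatic component of the same colour as before, and every other monochromatic component is a path of length at most~$71$.
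\end{lemma}
\noindent
We will switch many edges of both colours at once.
To prevent these edges from joining up into new long paths, we select them with Haxell's theorem on independent transversals:

\begin{theorem}[\cite{Haxell}]\label{thm:haxell}
Let $H$ be a finite graph of maximum degree at most $\Delta\ge 1$ whose vertex set is partitioned into classes of size at least $2\Delta$.
Then $H$ has an independent set that contains exactly one vertex of each class.
\end{theorem}
\noindent
By compactness, Theorem~\ref{thm:haxell} also holds for infinite graphs $H$ as long as all classes are finite.

\begin{proof}[Proof of Lemma~\ref{lem:shorten}]
Throughout the proof, the terms inner, closed and mate refer to the given colouring.

Let $C\notin\mathcal K$ be a monochromatic component, and fix a direction along $C$.
Divide the inner edges of $C$ into consecutive paths of length~$18$, which we call \emph{blocks}.
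We do this in such a way that no inner edge is left over if $C$ is infinite, and at most $17$ inner edges are left over, all at one end, if $C$ is finite.
Divide every block further into six paths of length~$3$.
From each of these pick one of its first two edges that is not closed, which is possible by Proposition~\ref{prop:switch}\,\ref{itm:closed}.
We call the picked edges \emph{candidates}.

The candidates form a matching.
Indeed, candidates of the same colour are disjoint by construction, and a vertex on inner edges of both colours would have degree~$4$.

Discard all candidates that have an endvertex on an element of $\mathcal K$.
A block meets at most one $K\in\mathcal K$, because any two of its vertices have distance at most~$18$.
This component $K$ has the other colour, and the vertices of the block have degree at most~$1$ in that colour.
So the block meets $K$ in endvertices of $K$ only.
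Therefore at least four candidates remain in every block.

Define a graph $H$ on the remaining candidates as follows.
Two blue candidates are adjacent if an endvertex of one and an endvertex of the other are red mates, and likewise with the colours exchanged.
A vertex has at most one mate of each colour and lies on at most one candidate, so $H$ has maximum degree at most~$2$.
By Theorem~\ref{thm:haxell}, there is an independent set $M$ of $H$ that contains exactly one candidate from each block.
We switch all edges of $M$ and claim that the new colouring is as required.

No edge of $M$ is incident with an element of $\mathcal K$, so these remain monochromatic components.
By symmetry, it suffices to consider the other red components.
Let a \emph{piece} be a component of the spanning subgraph of $G$ whose edges are the originally red edges outside $M$.
A piece that is not in $\mathcal K$ is a single vertex or a path of one of three kinds:
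\begin{itemize}
\item it lies between the edges of $M$ in two consecutive blocks and has length at most $17+17$,
\item it lies between an edge of $M$ and an endvertex of its original component and has length at most $17+17+1$, or
\item it is an original component without a block and has length at most $17+2$.
\end{itemize}
In every case it has length at most~$35$.

The new red components arise from the pieces by adding the originally blue edges of $M$.
Let $X$ be the set of endvertices of these edges.
Every vertex in $X$ originally has red degree at most~$1$.
So if a piece contained two vertices of $X$, these would be red mates.
They cannot lie on the same edge of $M$, since candidates are not closed.
Nor can they lie on different edges of $M$, since $M$ is independent in $H$.
Hence every piece contains at most one vertex of $X$.
This vertex has degree at most~$1$ in the piece and lies on exactly one edge of $M$.

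Consequently, every new red component outside $\mathcal K$ is either a single piece, or a path that consists of two pieces outside $\mathcal K$ and one edge between them.
Its length is at most $35+1+35=71$.
In particular, the new colouring is linear.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{mainagain}
Let $F_1$ and $F_2$ be countable linear forests without infinite components, each of which has infinitely many components of length $\ell$ for every $\ell\in\{1,\dots,71\}$.
Then every infinite connected graph of maximum degree at most~$3$ decomposes into a copy of $F_1$ and a copy of $F_2$.
\end{mainagain}

\begin{proof}
Let $G$ be such a graph.
Apply Lemma~\ref{lem:prescribe} to $G$, $F_1$ and $F_2$, and apply Lemma~\ref{lem:shorten} to the resulting colouring and the set $\mathcal K$.
In the final colouring, the red edges form a copy of $F_1$ together with at most countably many further components, each of which is a path of length at most~$71$.
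As $F_1$ already has infinitely many components of each of these lengths, the red edges form a copy of $F_1$.
For the same reason, the blue edges form a copy of $F_2$.
\end{proof}

Next we show that the forests in Theorem~\ref{thm:main} cannot be arbitrary.

\begin{proposition}\label{prop:necessary}
There is an infinite connected cubic graph $G$ with the following property.
If $G$ decomposes into two copies of a linear forest $F$, then $F$ has no infinite component and has infinitely many components of length at most~$4$.
\end{proposition}

\begin{proof}
Let $B$ be the graph obtained from $K_4$ by subdividing one edge once.
Take a ray $v_0v_1\dots$.
Attach two new copies of $B$ to $v_0$ and one new copy to every other $v_i$, each by a single edge that ends in the subdividing vertex.
The resulting graph $G$ is connected and cubic.
Every ray in $G$ contains a tail of $v_0v_1\dots$, so $G$ has no two edge-disjoint rays.
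Hence $F$ has no infinite component.

In a linear colouring of a cubic graph, every vertex is an endvertex of exactly one monochromatic component.
Consider one of the copies of $B$.
Only one monochromatic component contains the edge attaching this copy, and at most one endvertex of that component lies in the copy.
So some other monochromatic component is contained in the copy, and it has length at most~$4$.
Thus there are infinitely many monochromatic components of length at most~$4$.
\end{proof}

\section{An application: disconnected graphs}\label{sec:application}

A single infinite component is enough to compensate for all the other components of a graph:

\begin{corollary}\label{cor:component}
Every subcubic graph with an infinite component decomposes into two isomorphic linear forests whose components have length at most~$71$.
\end{corollary}

\begin{proof}
Let $F$ be the linear forest that has exactly $\aleph_0$ components of length $\ell$ for every $\ell\in\{1,\dots,71\}$ and no others.
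By Theorem~\ref{thm:main}, we can colour every infinite component so that both colours form a copy of $F$ in it.

Every finite subcubic graph is a subgraph of a finite cubic graph.
So by Theorem~\ref{thm:thomassen} it has a linear colouring whose monochromatic components have length at most~$5$.
Fix such a colouring for each of the countably many isomorphism types.
If infinitely many components have a given finite type, split them into two classes of equal cardinality.
Use the fixed colouring on the first class and the colouring with red and blue exchanged on the second.
On all other finite components use the fixed colouring.

These other finite components are countable in number, so they contribute at most countably many monochromatic components, each of length at most~$5$.
For every $\ell\le 71$, the rest of the graph contributes the same infinite number of red and of blue components of length $\ell$.
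Hence the red and the blue forest are isomorphic.
\end{proof}

The infinite component in Corollary~\ref{cor:component} cannot be replaced by infinitely many finite ones:

\begin{proposition}\label{prop:disconnected}
The disjoint union of one copy of $K_{3,3}$ and infinitely many copies of $K_4$ does not decompose into two isomorphic linear forests.
\end{proposition}

\begin{proof}
Consider any linear colouring of this graph.
A linear forest in $K_{3,3}$ has at most five edges, with equality only for a path of length~$5$.
As $K_{3,3}$ has nine edges, one colour forms such a path in it, and the other colour has only four edges there.
The copies of $K_4$ contain no path of length~$5$.
So exactly one of the two forests has a component of length~$5$.
\end{proof}

\end{document}
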